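# Gleason's theorem over the integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gleason's theorem describes the complex span of the weight enumerators of self-dual codes. We determine their span over $\mathbb Z$, in every length and for each of the four classical Types. This gives all linear congruences satisfied by the weight distributions of such codes. For Types II, III and IV there is at most one congruence beyond the evident ones, with modulus $6$, $8$ and $9$ respectively. For Type I there is at most one parity condition beyond the integrality of the shadow. For doubly-even codes in any genus, we bound the odd part of the denominators independently of the length and determine which odd primes occur.

## 1. Introduction

This paper concerns the congruences satisfied by the weight distributions of self-dual codes. The linear equations among these numbers have long been understood. In 1970, Gleason [Gle71] showed that the weight enumerators of binary and ternary self-dual codes lie in polynomial rings on two generators. The same holds for Hermitian codes over $\mathbb F_4$ (see [RS98]). In 1973, Mallows and Sloane [MS73] derived from this their bound on the minimum distance. In 1990, Conway and Sloane [CS90] obtained further restrictions from the shadow of a binary code. Runge [Run96] extended Gleason's theorem to higher genus, and Nebe, Rains and Sloane [NRS01, NRS06] developed a general theory.

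These spanning theorems do not remain true over $\mathbb Z$. For example, the number of words of weight $4$ in a doubly-even self-dual code of length $24$ is always a multiple of $6$. Lattices behave similarly. In 1995, Borcherds [Bor95, Theorem 12.1] used automorphic products to show that the constant term of $\theta_L/\Delta^k$ is divisible by $24$ for every even unimodular lattice $L$ of rank $24k$. This leads to the integral form of Gleason's problem.

**Problem 1.1.** Which polynomials are integral linear combinations of weight enumerators of self-dual codes of a given Type and length? Equivalently, which linear congruences hold for the weight distributions of all these codes?

We solve Problem 1.1 for the four classical Types in all lengths. Special congruences were known and are recalled below, but we know of no earlier determination of the span.

### 1.1. The integral span

The weight enumerator of a code $C\subset\mathbb F_q^n$ is $W_C=\sum_w A_wx^{n-w}y^w$, where $A_w$ counts the words of weight $w$. We consider four families:

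- Type I: all binary self-dual codes;
- Type II: doubly-even binary self-dual codes;
- Type III: ternary self-dual codes;
- Type IV: Hermitian self-dual codes over $\mathbb F_4$.

In the table below, all weights are divisible by $\nu$, and $\delta=\deg f$, $\ell\delta=\deg g$ and $\mu=(q-1)\ell\delta/\nu$.

| Type | $q$ | $\nu$ | $f$ | $g$ | $\delta$ | $\ell$ | $\mu$ |
|---|---|---|---|---|---|---|---|
| I | 2 | 2 | $x^2+y^2$ | $x^2y^2(x^2-y^2)^2$ | 2 | 4 | 4 |
| II | 2 | 4 | $x^8+14x^4y^4+y^8$ | $x^4y^4(x^4-y^4)^4$ | 8 | 3 | 6 |
| III | 3 | 3 | $x^4+8xy^3$ | $y^3(x^3-y^3)^3$ | 4 | 3 | 8 |
| IV | 4 | 2 | $x^2+3y^2$ | $y^2(x^2-y^2)^2$ | 2 | 3 | 9 |

The possible lengths are $n=\delta m$ with $m\ge1$, and $f$ is the enumerator of the code of length $\delta$. By Gleason's theorem, every enumerator has the form
$$
W=\sum_{0\le j\le m/\ell}a_j\,f^{\,m-\ell j}g^{\,j}. \tag{1.1}
$$
Let $\Lambda_n$ be the $\mathbb Z$-span of the enumerators of length $n$ of the given Type. Put
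$$
\varepsilon(r)=\begin{cases}0,&r<0,\\ r+1,&r=0,1,\\ r,&r\ge2.\end{cases}
$$

**Theorem 1.2.** *The polynomial (1.1) lies in $\Lambda_n$ if and only if all $a_j$ are integers and the following holds.*

1. *For Type I, $a_j$ is divisible by $2^{\varepsilon(6j-m)}$ for every $j$.*
2. *For Types II, III and IV, $a_j$ is divisible by $q-1$ for every $j\ge1$, and $a_{m/3}$ is divisible by $\mu$ when $3\mid m$.*

In Type I, the integrality of the shadow enumerator [CS90] gives the exponent $\max(0,6j-m)$. Theorem 1.2 adds one parity condition when $n\equiv0,10\pmod{12}$, and shows that there is nothing further.

In Type II, the extra congruences in lengths $24$, $48$ and $72$ are, respectively,
$$
A_4\equiv0,\qquad A_8+4A_4\equiv0,\qquad A_{12}+2A_8+2A_4\equiv0\pmod 6. \tag{1.2}
$$
Modulo $3$, the Type II congruence also follows from Borcherds' theorem by Construction A.

### 1.2. Extremal codes and generators

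For Types II–IV, the *extremal enumerator* is the unique polynomial (1.1) of the form $x^n+O(y^{\nu\lfloor m/3\rfloor+\nu})$.

**Corollary 1.3.** *For Types II, III and IV, every extremal enumerator lies in $\Lambda_n$. If a code of length $3\delta k$ has minimum weight at least $\nu k$, then $\mu$ divides $A_{\nu k}$.*

In particular, no linear congruence valid for all Type II weight distributions of length $72$ can exclude a $[72,36,16]$ code. The second assertion was proved for Types III and IV by Araya and Harada [AH23], whose work is the closest to ours. Theorem 1.2 removes the hypothesis on the minimum weight and proves the converse.

Direct sums of codes make $\Lambda=\mathbb Z\oplus\bigoplus_{n>0}\Lambda_n$ a graded ring. Over $\mathbb Q$, two codes generate it.

**Corollary 1.4.** *For each of the four Types, the ring $\Lambda$ is not finitely generated.*

### 1.3. Higher genus

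The genus-$r$ enumerator of a binary code is
$$
W_C^{(r)}=\sum_{c_1,\dots,c_r\in C}\ \prod_{i=1}^n x_{(c_{1i},\dots,c_{ri})}\in\mathbb Z[x_v:v\in\mathbb F_2^r].
$$
By Runge's theorem, the enumerators of Type II codes span the invariants of the complex Clifford group $\mathcal X_r$ over $\mathbb C$. For $8\mid n$, let $Q_n^{(r)}$ be the group of invariants of degree $n$ with integer coefficients, modulo the $\mathbb Z$-span of these enumerators. It is a finite group. Integrality questions in genus two were also considered by Oura [Our08].

**Theorem 1.5.** *The odd part of $Q_n^{(r)}$ is annihilated by $\prod_{i=1}^r(4^i-1)$ for every $n$. Every prime factor of this product divides $|Q_n^{(r)}|$ for infinitely many $n$.*

We do not determine the $2$-part of $Q_n^{(r)}$ for $r\ge2$.

### 1.4. Sketch of the proof

Marking one coordinate of a code refines its enumerator to an invariant differential form with integer coefficients. We find an integral basis for such forms, and contraction with the Euler vector field gives the congruences. The form is a Jacobi polynomial in the sense of Ozeki [Oze97]; the corresponding modules over $\mathbb C$ go back to Mallows and Sloane [MS74]. This step parallels Hopkins' proof of Borcherds' congruence [Hop02].

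For the converse, direct sums settle the primes not dividing $\mu$. Explicit families of codes settle the remaining primes other than the characteristic. This leaves the prime $2$ for binary codes. There we glue a fixed code onto the marked coordinate, in the manner of Conway and Pless [CP80]. Gluing is a linear operator on invariant forms, and modulo a suitable ideal it is multiplication by a single invariant. Iterating it gives the required codes in all lengths.

### 1.5. Outline of the paper

Section 2 fixes notation, and Section 3 proves the necessity in Theorem 1.2. Sufficiency is proved in Section 4 for Type I and in Section 5 for the other Types. Section 6 deduces the corollaries, and Section 7 proves Theorem 1.5.

## 2. Preliminaries

### 2.1. Invariant polynomials and forms

Let $G$ be the group generated by the substitutions
$$
\sigma:(x,y)\mapsto\frac{(x+(q-1)y,\ x-y)}{\sqrt q},\qquad \tau:(x,y)\mapsto(x,\ e^{2\pi i/\nu}y).
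$$
It is a finite reflection group with invariant ring $\mathbb C[f,g]$ [RS98]. By Solomon's theorem [Sol63], the invariant polynomial $1$-forms are a free $\mathbb C[f,g]$-module with basis
$$
\omega_1=\frac{df}{\delta},\qquad \omega_2=\frac{(q-1)\,dg}{\nu}.
$$
Write $\iota(A\,dx+B\,dy)=xA+yB$. Euler's identity gives
$$
\iota\omega_1=f,\qquad \iota\omega_2=\mu g. \tag{2.1}
$$

At $x=1$ we have $f^ig^j=y^{\nu j}+(\text{higher terms})$. Hence the invariants with integer coefficients are exactly the elements of $\mathbb Z[f,g]$.

### 2.2. Shadows

For Type I, let $\phi$ be the substitution $(x,y)\mapsto\big(x+y,\ i(x-y)\big)/\sqrt2$. Then
$$
\phi^*f=2xy,\qquad \phi^*g=-\tfrac14(x^4-y^4)^2. \tag{2.2}
$$
Give each coordinate its own pair of variables, and let $\mathbf m(s)$ be the monomial of a vector $s\in\mathbb F_2^n$. Applying $\phi$ to every pair sends $\sum_{c\in C}\mathbf m(c)$ to
$$
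\sum_{s\in\mathbb F_2^n}\mathbf m(s)\cdot\frac1{|C|}\sum_{c\in C}(-1)^{\mathrm{wt}(c)/2+s\cdot c}. \tag{2.3}
$$
The exponent is linear in $c$ modulo $2$, so every coefficient is $0$ or $1$. The vectors with coefficient $1$ form the shadow of $C$.

Put $R=\mathbb Z[f,g]$ for Types II–IV. For Type I, put
$$
R=\{F\in\mathbb Z[f,g]:\ \phi^*F\in\mathbb Z[x,y]\}.
$$
In a fixed degree, the polynomials $(xy)^i(x^4-y^4)^{2j}$ have distinct orders in $y$ and lowest coefficient $1$. So (2.2) gives
$$
R=\bigoplus_{i,j\ge0}\mathbb Z\cdot2^{\max(0,\,2j-i)}f^ig^j\qquad\text{(Type I)}. \tag{2.4}
$$

In all cases, let $M=R\omega_1\oplus R\omega_2$. We grade $M$ by giving $dx$ and $dy$ degree one.

### 2.3. Marked codes

A *marked code* is a code $C$ of the given Type with one chosen coordinate. For $a\in\mathbb F_q$, let $U_a(x,y)$ enumerate the words with marked entry $a$ by their weight on the other coordinates. Scalar multiplication shows that $U_a=U_1$ for $a\ne0$. Define
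$$
\omega_C=U_0\,dx+(q-1)U_1\,dy.
$$
Then $\iota\omega_C=W_C$, and the sum of $\omega_C$ over all $n$ markings is $dW_C$.

The MacWilliams identity holds with separate variables for each coordinate. Together with the divisibility of the weights, this shows that $\omega_C$ is $G$-invariant.

Let $N$ be the $\mathbb Z$-span of all forms $\omega_C$. Then $\iota N_n=\Lambda_n$. Taking direct sums shows that $\Lambda N\subset N$.

## 3. Congruences from marked codes

**Proposition 3.1.** *We have $N\subset M$.*

*Proof.* Write $\omega_C=\alpha\omega_1+\beta\omega_2$ with $\alpha,\beta\in\mathbb C[f,g]$. In the basis $dx,\ (q-1)dy$, the form $\omega_C$ has integral components $(U_0,U_1)$. For the four Types, the components of $\omega_1$ are
$$
(x,y),\quad (x^7+7x^3y^4,\ 7x^4y^3+y^7),\quad (x^3+2y^3,\ 3xy^2),\quad (x,y).
$$
The components of $\omega_2$ are $\big((q-1)g_x/\nu,\ g_y/\nu\big)$. They are integral because $g\in\mathbb Z[x^\nu,y^\nu]$.

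The determinant $J$ of the components of $\omega_1,\omega_2$ satisfies $J(1,y)=y^{\nu-1}+(\text{higher terms})$, so it is a primitive polynomial. By Cramer's rule, $J\alpha$ and $J\beta$ lie in $\mathbb Z[x,y]$. Gauss's lemma gives $\alpha,\beta\in\mathbb Z[x,y]$, and therefore $\alpha,\beta\in\mathbb Z[f,g]$.

For Type I, the form $\phi^*\omega_C$ is also integral, by (2.3). Moreover,
$$
\phi^*\omega_1=y\,dx+x\,dy,\qquad \phi^*\omega_2=-(x^4-y^4)(x^3dx-y^3dy).
$$
Their determinant $x^8-y^8$ is primitive. The same argument shows that $\phi^*\alpha$ and $\phi^*\beta$ are integral. $\square$

*Proof of necessity in Theorem 1.2.* By Proposition 3.1 and (2.1),
$$
\Lambda_n\subset I:=\iota M=fR+\mu gR .
$$

For Types II–IV, this gives $a_j\in\mathbb Z$, and $\mu\mid a_{m/3}$ when $3\mid m$. Scalars act freely on nonzero words, so $W_C\equiv x^n\equiv f^m\pmod{q-1}$. Thus $(W_C-f^m)/(q-1)\in\mathbb Z[f,g]$, which is the remaining condition.

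For Type I, put $r=2j-i$. By (2.4), the coefficient of $f^ig^j$ in $fR$ ranges over $2^{\max(0,r+1)}\mathbb Z$ if $i\ge1$. In $4gR$ it ranges over $2^{\max(2,r)}\mathbb Z$ if $j\ge1$. In positive degree, $r\le1$ forces $i\ge1$, and $r\ge2$ forces $j\ge1$. Hence
$$
I=\bigoplus_{(i,j)\ne(0,0)}\mathbb Z\cdot2^{\varepsilon(2j-i)}f^ig^j. \tag{3.1}
$$
In (1.1) we have $2j-i=6j-m$, which gives the assertion. $\square$

## 4. Sufficiency for Type I

By (3.1), it suffices to prove the following stronger statement.

**Theorem 4.1.** *For Type I, we have $N=M$.*

### 4.1. Reduction modulo an ideal

The code of length $2$ has form $\omega_1$. The Hamming code $e_8$ has enumerator $f^4-4g$ and a transitive automorphism group, so its form is $d(f^4-4g)/8=f^3\omega_1-\omega_2$. Therefore
$$
\mathbb Z[f,4g]\,\omega_1+\mathbb Z[f,4g]\,\omega_2\subset N .
$$
In particular, the index of $N_n$ in $M_n$ is a power of $2$.

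Let $\mathfrak a=(2,f,4g)\subset R$ and $\overline M=M/\mathfrak aM$. It is enough to show that $N\to\overline M$ is surjective. Indeed, by induction on $n$ we may assume $(fM+4gM)_n\subset N_n$. Surjectivity then gives $M_n=N_n+2M_n$, and so $M_n=N_n$.

Put $h=f^2g$ and $b=2fg$. The basis elements in (2.4) are of the forms $f^ah^j$, $(4g)^ah^j$ and $b(4g)^ah^j$. Hence $\overline M$ is spanned over $\mathbb F_2$ by
$$
h^j\omega_1,\qquad h^j\omega_2,\qquad h^jb\,\omega_1,\qquad h^jb\,\omega_2\qquad(j\ge0). \tag{4.1}
$$
Their degrees are $12j+2$, $12j+8$, $12j+12$ and $12j+18$. These are pairwise distinct, so each $\overline M_n$ has at most one nonzero element.

**Lemma 4.2.** *Let $C$ be a marked code. Suppose that, for some $j$, we have $r=6j-m\in\{-1,0,2,3\}$ and $a_j$ has $2$-adic valuation $\varepsilon(r)$. Then $\omega_C\ne0$ in $\overline M$.*

*Proof.* Otherwise $W_C\in\mathfrak aI$. By (3.1), the valuation of $a_j$ is then at least
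$$
\min\{\varepsilon(r)+1,\ \varepsilon(r+1),\ \varepsilon(r-2)+2\}.
$$
For each of the four values of $r$, this minimum is $\varepsilon(r)+1$. $\square$

### 4.2. The gluing operator

For binary self-dual codes $C$ and $C'$, each with a chosen coordinate, define
$$
C\circ C'=\{(u,v):\ (u,a)\in C\text{ and }(a,v)\in C'\text{ for some }a\in\mathbb F_2\}.
$$
This code is self-orthogonal. Its length is $n+n'-2$ and its dimension is $(n+n')/2-1$, so it is self-dual. If $C$ and $C'$ have minimum weight $4$, then so does $C\circ C'$. Its words of weight $4$ are then those of $C$ and $C'$ that avoid the chosen coordinates.

Let $E=e_8\circ e_8$. Let $d_{12}^+$ be the self-dual $[12,6,4]$ code, whose words of weight $4$ are the unions of two out of six disjoint pairs. The number of words of weight $4$ avoiding a given coordinate is $7$ for $e_8$, $10$ for $d_{12}^+$, and $7+3=10$ for $E$.

When $A_2=0$, comparison of coefficients in (1.1) gives
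$$
a_1=-m,\qquad a_2=A_4-\binom m2+m(m-6).
$$
We obtain the following data.

| Code | $n$ | $A_4$ | Coefficient | $r$ | $\varepsilon(r)$ |
|---|---|---|---|---|---|
| $d_{12}^+$ | 12 | 15 | $a_1=-6$ | 0 | 1 |
| $E$ | 14 | 14 | $a_1=-7$ | $-1$ | 0 |
| $e_8\circ d_{12}^+$ | 18 | 17 | $a_2=8$ | 3 | 3 |
| $e_8\circ E$ | 20 | 17 | $a_2=12$ | 2 | 2 |

By Lemma 4.2, for any markings, the classes of these codes in $\overline M$ are
$$
b\,\omega_1,\qquad h\,\omega_1,\qquad b\,\omega_2,\qquad h\,\omega_2. \tag{4.2}
$$

*Proof of Theorem 4.1.* Choose two coordinates of $E$. Let $E_{aa'}(x,y)$ enumerate the words with entries $a,a'$ there, by their weight on the other twelve coordinates. Define a $\mathbb C[x,y]$-linear operator on $1$-forms by
$$
T(U_0\,dx+U_1\,dy)=\sum_{a=0}^1U_a\,(E_{a0}\,dx+E_{a1}\,dy). \tag{4.3}
$$
Then $T\omega_C=\omega_{C\circ E}$, where we glue at the first chosen coordinate and mark the second. Thus $TN\subset N$.

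Since $\omega_1,\omega_2\in N\subset M$ and $T$ is $R$-linear, we also have $TM\subset M$. By (4.2), $T\omega_1=h\omega_1$ and $T\omega_2=h\omega_2$ in $\overline M$. So $T$ acts on $\overline M$ as multiplication by $h$.

The image of $N$ contains $\omega_1$, $\omega_2$, $b\omega_1$ and $b\omega_2$, and it is stable under $T$. It therefore contains all the elements (4.1). $\square$

## 5. Sufficiency for Types II, III and IV

Call $a_{\lfloor m/3\rfloor}$ the *last coefficient* of (1.1). Let $\gamma_m$ be the greatest common divisor of the last coefficients of the elements of $\Lambda_{\delta m}$. We will prove that
$$
\gamma_{3j}=\mu,\qquad \gamma_{3j+1}=q-1\qquad(j\ge1). \tag{5.1}
$$

This implies Theorem 1.2 by induction on $m$. We must show that $\Lambda$ contains $f^m$, $\mu g^j$, and $(q-1)f^ig^j$ for $i,j\ge1$. The first is an enumerator. For $i\ge2$, the third is $f^{i-1}$ times $(q-1)fg^j$, which has smaller degree. In each degree this leaves at most the last monomial, and (5.1) supplies it.

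Once we know that $\gamma_3=\mu$, we have $\mu g\in\Lambda$. Then $\gamma_{3j}$ and $\gamma_{3j+1}$ divide $\mu^j$. By the necessity already proved, it remains only to attain the valuations in (5.1) at the primes dividing $\mu$.

We will use the following computation twice. Suppose that three polynomials have elementary symmetric functions $cf$, $c''f^2$ and $c'g$. Their power sums $p_m$ satisfy
$$
\sum_{m\ge1}p_mX^m/m\equiv-\log(1-cfX-c'gX^3)\pmod{f^2}.
$$
Hence
$$
p_{3j}\equiv3(c'g)^j,\qquad p_{3j+1}\equiv(3j+1)\,cf\,(c'g)^j\pmod{f^2}. \tag{5.2}
$$

### 5.1. Type IV

Fix $\varpi\in\mathbb F_4\setminus\mathbb F_2$. The vectors
$$
(u_1,u_1,\dots,u_m,u_m)+v\,(1,\varpi,\dots,1,\varpi),\qquad \textstyle\sum_iu_i=0,\quad v\in\mathbb F_4,
$$
form a Hermitian self-dual code. Detecting the condition $\sum u_i=0$ by additive characters gives its enumerator:
$$
\tfrac14\Big(f^m+3(x^2-y^2)^m+3(2y^2+2xy)^m+3(2y^2-2xy)^m\Big).
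$$
The last three quadratic forms have elementary symmetric functions $f$, $0$ and $-4g$. By (5.2), the last coefficients for $m=3j$ and $m=3j+1$ are
$$
-9(-4)^{j-1}\qquad\text{and}\qquad-3(3j+1)(-4)^{j-1}.
$$
Thus $\gamma_3=9$, and the $3$-adic valuations are $2$ and $1$. This proves (5.1).

### 5.2. Type III

Let $\zeta=e^{2\pi i/3}$, and define
$$
\operatorname{Tr}F=F+\sum_{k=0}^2(\sigma^*F)(x,\zeta^ky).
$$

**Lemma 5.1.** *Let $C$ be of Type III, let $v\notin C$, and put $H=\sum_{c\in C}\zeta^{c\cdot v}x^{n-\mathrm{wt}(c)}y^{\mathrm{wt}(c)}$. Then $2\operatorname{Tr}H\in\Lambda_n$.*

*Proof.* Let $D=C\cap v^\perp$. The plane $D^\perp/D$ is hyperbolic, so it has exactly two isotropic lines $C/D$ and $C'/D$. The words of $D^\perp$ with weight divisible by $3$ are those of $C\cup C'$.

Since $W_{D^\perp}=3\sigma^*W_D$, it follows that $\operatorname{Tr}W_D=W_C+W_{C'}$. We also have $2H=3W_D-W_C$ and $\operatorname{Tr}W_C=4W_C$. Therefore $2\operatorname{Tr}H=3W_{C'}-W_C$. $\square$

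Choose a Type III code $K$ of length $4j$. Let $C$ consist of the vectors with blocks
$$
u_i(1,1,1)+w_i(0,1,2)\quad(1\le i\le4j),\qquad u\in\mathbb F_3^{4j},\quad w\in K .
$$
It is self-dual of length $12j$. Let $v$ be $(1,0,0)$ in every block. Summing over $u_i$, a block contributes $0$ to $H$ if $w_i\neq0$, and $x^3-y^3$ if $w_i=0$. So $H=(x^3-y^3)^{4j}$.

Adding a tetracode summand, on which $v$ has weight one, gives $H'=x(x^3-y^3)^{4j+1}$ in length $12j+4$. Direct substitution yields
$$
\sigma^*H=9^j\big(y(x^2+xy+y^2)\big)^{4j},\qquad
\sigma^*H'=9^j(x+2y)\big(y(x^2+xy+y^2)\big)^{4j+1}.
$$

At $(x,y)=(0,1)$ we have $f=0$, $f_x=8$ and $g=-1$. Evaluate $\operatorname{Tr}H$ and $\partial_x\operatorname{Tr}H'$ at this point. Up to the sign $(-1)^j$, the last coefficients of $2\operatorname{Tr}H$ and $2\operatorname{Tr}H'$ are
$$
2(1+3\cdot9^j)\qquad\text{and}\qquad\frac{3\cdot9^j(8j+3)-1}{4}.
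$$
Since $9^j\equiv1+8j\pmod{16}$, their $2$-adic valuations are $3$ and $1$.

For $j=1$ the first number is $56$, while the ternary Golay code has $a_1=-24$. Thus $\gamma_3=8$, and (5.1) follows.

### 5.3. Type II

The code $d_{8m}^+$ has enumerator
$$
\tfrac12\Big((x^2+y^2)^{4m}+(x^2-y^2)^{4m}+(2xy)^{4m}\Big).
$$
The polynomials $(x^2+y^2)^4$, $(x^2-y^2)^4$ and $(2xy)^4$ have elementary symmetric functions $2f$, $f^2$ and $16g$. By (5.2), the last coefficients for $m=3j$ and $m=3j+1$ are $3\cdot16^j/2$ and $(3j+1)16^j$. These have the required $3$-adic valuations.

The Golay code has enumerator $f^3-42g$, and $d_{24}^+$ has enumerator $f^3+24g$. Hence $\gamma_3=6$. Both codes have transitive automorphism groups, so their forms are $f^2\omega_1-7\omega_2$ and $f^2\omega_1+4\omega_2$. Since $\omega_{e_8}=\omega_1$, we conclude that $\omega_1,\omega_2\in N$.

It remains to treat the prime $2$. Let $v\in\mathbb F_2^{32}$ have a single $1$ in each block of $e_8^4$, in the last position. Put
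$$
D=e_8^4\cap v^\perp,\qquad E=D\cup(v+D).
$$
Then $E$ is of Type II. Its words of weight $4$ are $v$ and seven words in each block. So $A_4=29$ and
$$
W_E=f^4-27fg. \tag{5.3}
$$

Let $E_0,E_1\subset\mathbb F_2^{25}$ be the sets of tails of the words of $E$ beginning with $0^7$ and $1^7$, respectively. The code $E$ contains the shortened Hamming code on its first seven coordinates. Therefore
$$
E=\{(u,z):\ (u,a)\in e_8,\ z\in E_a\}.
$$
In particular, $E_0$ is doubly-even of dimension $12$, and $E_1$ is a coset of $E_0$ whose weights are $1$ modulo $4$.

Replacing $e_8$ in this formula by any marked Type II code of length $n$ gives a Type II code of length $n+24$. We mark a fixed one of the last $25$ coordinates. As in (4.3), this defines a $\mathbb C[x,y]$-linear operator $T$ of degree $24$ with $TN\subset N$, and hence $TM\subset M$.

**Lemma 5.2.** *The operator $T$ acts on $M/(2,f)M$ as multiplication by $g$.*

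*Proof.* For reasons of degree, $T\omega_i\equiv t_i\,g\,\omega_i\pmod{fM}$ with $t_1,t_2\in\mathbb Z$. Since $\iota T\omega_1=W_E$, equations (2.1) and (5.3) give $t_1\equiv-27\pmod6$. So $t_1$ is odd.

Let $F_a$ be the enumerator of $E_a$, and set $x=1$. Then $F_0=1+22y^4+\cdots$. There is no tail of weight $1$ in $E_1$. The tails of weight $5$ come from the words $c$ and $c+v$ of the following kind: $c$ is all ones on the first block, and its remaining part is a word of weight $4$ through the last position of another block. There are $21$ such words $c$, so $F_1=42y^5+\cdots$.

It follows that
$$
\iota T\omega_2=\tfrac14(g_xF_0+g_yF_1)=(5y^4-16y^8)(1+22y^4)+42y^8+\cdots=5y^4+136y^8+\cdots .
$$
Since $f^3g=y^4+38y^8+\cdots$, this invariant of degree $48$ equals $5f^3g-54g^2$. Hence $6t_2=-54$, and $t_2$ is odd. $\square$

By Lemma 5.2 and (2.1), the last coefficient of $\iota T^j\omega_1\in\Lambda_{24j+8}$ is odd. The last coefficient of $\iota T^{j-1}\omega_2\in\Lambda_{24j}$ is $6$ modulo $12$. This proves (5.1) and completes the proof of Theorem 1.2. $\square$

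## 6. Proofs of the corollaries

*Proof of Corollary 1.3.* Set $x=1$, $t=y^\nu$ and $\psi=g/f^3=t+\cdots$. Expand $f^{-m}=\sum_{j\ge0}a_j\psi^j$, with $a_j\in\mathbb Z$. The $a_j$ with $j\le m/3$ are the coefficients of the extremal enumerator. Since $f\equiv1\pmod{q-1}$, we have $q-1\mid a_j$ for $j\ge1$.

For $m=3k$, Lagrange inversion gives
$$
a_k=-[t^{k-1}]\ \frac{3f'}{f}\Big(\frac tg\Big)^k .
$$
Here $3f'$ is $42+6t$, $24$ or $9$, and so is divisible by $\mu$. Theorem 1.2 now gives the first assertion. A code as in the second assertion has enumerator equal to the extremal one plus $A_{\nu k}\,g^k$. Therefore $\mu\mid A_{\nu k}$. $\square$

For any code with $m=3k$, we have $a_k=\operatorname{Res}_{t=0}W_C\,g^{-k}\,d\psi/\psi$. Since $\mu\mid3f'$, the congruence $\mu\mid a_k$ can be written as
$$
\operatorname{Res}_{t=0}\ W_C\,g^{-k-1}dg\equiv0\pmod\mu .
$$
For Type II and $k=1,2,3$, this is (1.2).

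*Proof of Corollary 1.4.* Consider a product of two homogeneous elements of $\Lambda$ of positive degree.

For Types II–IV, its coefficient at $fg^j$ is divisible by $\mu$, because one factor must contribute a pure power of $g$. However, $(q-1)fg^j\in\Lambda$ and $q-1<\mu$.

For Type I, its coefficient at $f^{2j+1}g^j$ is even by (3.1), because one factor must contribute a monomial $f^{i'}g^{j'}$ with $2j'-i'\ge0$. However, $f^{2j+1}g^j\in\Lambda$.

In both cases, new generators are needed in infinitely many degrees. $\square$

## 7. Weight enumerators of higher genus

### 7.1. The Clifford group

We recall the following facts from [NRS01, §6]. The group $\mathcal X_r$ consists of matrices over $\mathbb Z[\frac12,\zeta_8]$ and has order $2^{r^2+2r+3}\prod_{i=1}^r(4^i-1)$. It contains $\mathcal A=\mathrm{AGL}_r(\mathbb F_2)$, which permutes the variables. It also contains the diagonal substitutions $x_v\mapsto i^{v_a}x_v$ and $x_v\mapsto(-1)^{v_av_b}x_v$.

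Let $\Pi$ denote averaging over $\mathcal X_r$. For a code $D$, let $[D]\in(\mathbb C^{2^r})^{\otimes n}$ be the indicator function of $D^r$. Its image in the symmetric power is $W_D^{(r)}$. If $8\mid n$ and $D$ is doubly-even, contains $\mathbf 1$ and has dimension $n/2-s$, then
$$
\Pi[D]=\prod_{i=0}^{s-1}(2^r+2^i)^{-1}\sum_{C\supset D}[C], \tag{7.1}
$$
where $C$ runs over Type II codes.

The next lemma constructs a signed design, in the spirit of Wilson [Wil73].

**Lemma 7.1.** *For $D$ as in (7.1), the tensor $[\mathcal X_r:\mathcal A]\,\Pi[D]$ is a $\mathbb Z[\frac12]$-linear combination of the tensors $[C]$.*

*Proof.* The codes $C\supset D$ correspond to the maximal totally singular subspaces $L$ of the hyperbolic quadratic space $D^\perp/D$, of dimension $2s$. Fix one of them, $L_0$, and put $t=\min(r,s)$.

Let $X$ be totally singular of dimension $t$, with $\dim(X\cap L_0)=j$. Passing to $X^\perp/X$ shows that the number $\lambda_i$ of subspaces $L\supset X$ with $\dim(L\cap L_0)=j+i$ is independent of $X$ and $j$. Moreover, $\lambda_0=2^{\binom{s-t}2}$. Hence the triangular system
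$$
\sum_{i\ge0}\lambda_i\,c_{j+i}=1\quad(0\le j\le t),\qquad c_j=0\quad(j>t),
$$
has a solution in $\mathbb Z[\frac12]$. Give $L$ the weight $c_{\dim(L\cap L_0)}$, and let $\Phi$ be the corresponding combination of the $[C]$.

The subspaces $L$ containing any totally singular $t$-space have total weight $1$. By double counting, these totals determine the totals for all smaller subspaces. The same holds for constant weights. So $\Phi$ is a rational multiple of $\sum_{C\supset D}[C]$, and it takes the value $1$.

By (7.1), $[\mathcal X_r:\mathcal A]\,\Pi[D]=a\Phi$ with $a\in\mathbb Q$. Since $\mathcal A$ fixes $[D]$, the left side is a sum of translates of $[D]$. Its values therefore lie in $\mathbb Z[\frac12,\zeta_8]$, and so $a\in\mathbb Z[\frac12]$. $\square$

### 7.2. Proof of Theorem 1.5

**The bound on the odd part.** Let $F$ be an invariant with integer coefficients. Each monomial $\mathbf m$ of $F$ is the monomial of some tuple $(c_1,\dots,c_r)$ of vectors. Invariance under the diagonal substitutions shows that $D=\langle\mathbf 1,c_1,\dots,c_r\rangle$ is doubly-even.

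The tuples that generate $D$ together with $\mathbf 1$ form one $\mathcal A$-orbit $O$. By Möbius inversion, the indicator function of $O$ is an integral combination of the $[D']$ with $\mathbf 1\in D'\subset D$. So $|O|\,\Pi\mathbf m$ is an integral combination of the polynomials $\Pi W_{D'}^{(r)}$.

Since $|O|$ divides $|\mathcal A|$, Lemma 7.1 shows that $|\mathcal X_r|\,\Pi\mathbf m$ is a $\mathbb Z[\frac12]$-combination of Type II enumerators. The same holds for $|\mathcal X_r|F=|\mathcal X_r|\,\Pi F$. This proves the first assertion.

**The primes that occur.** Let $p$ divide $\prod_{i\le r}(4^i-1)$. We claim that the enumerators of all Type II codes of positive length have a common zero $z\ne0$ over $\overline{\mathbb F}_p$. It suffices to find one in some genus $i\le r$, since we can set the other variables to zero. The order of $2$ modulo $p$ is either an odd number $i\le r$, or is $2i$ with $i\le r$.

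In the first case, take $z_0=0$ and $z_v=1$ for $v\neq0$. Then $W_C^{(i)}(z)$ counts the tuples in $C^i$ with no zero column. An element of order $p$ in $\mathbb F_{2^i}^\times$ acts freely on these tuples, so the count is divisible by $p$.

In the second case, work in genus $i$ and reduce $\mathcal X_i$ modulo a prime above $p$. Choose $\rho\in\mathcal X_i$ of order $p$. Its reduction is unipotent, so it fixes some $z\ne0$.

Given $C$, choose a transposition $\pi$ of coordinates with $\pi C\ne C$. Then $D=C\cap\pi C$ has codimension one in $C$. By (7.1),
$$
2W_C^{(i)}=\frac{2^i+1}{[\mathcal X_i:\mathcal A]}\sum_{\gamma\in\mathcal A\backslash\mathcal X_i}W_D^{(i)}\circ\gamma .
$$
The odd part of $[\mathcal X_i:\mathcal A]$ is $\prod_{j\le i}(2^j+1)$, and $p\nmid2^j+1$ for $j<i$. So the fraction is a $p$-adic unit. Also $p\nmid|\mathcal A|$, so $\langle\rho\rangle$ permutes the cosets freely. At $z$, the summands are constant on its orbits, and the sum vanishes. This proves the claim.

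Finally, choose a homogeneous integer polynomial of positive degree that is nonzero at every point of the finite orbit $\mathcal X_rz$. The product of its translates is an invariant over $\mathbb Z[\frac12,\zeta_8]$ that does not vanish at $z$. By Runge's theorem, the space of invariants is defined over $\mathbb Q$. Hence the components of this product along $1,\zeta_8,\zeta_8^2,\zeta_8^3$ are invariant.

Multiplying a suitable component by a power of $2$ gives an integral invariant $F$ with $F(z)\ne0$. No multiple $aF^k$ with $p\nmid a$ is an integral combination of enumerators. So $p$ divides $|Q_n^{(r)}|$ whenever $\deg F$ divides $n$. $\square$
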